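\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[teor]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Borel invariant and entropy]{Borel invariant and entropy for measurable cocycles}
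\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Besson--Courtois--Gallot inequality for representations and measurable cocycles with values in $\psl(n,\C)$, with the sharp constant for every $n$. For lattices of $\psl(2,\C)$ we also show that the normalized Borel invariant is at most the normalized Furstenberg entropy of a boundary map. Both results come from the fact that the volume of ideal tetrahedra defines a calibration on the space of probability measures on the sphere. This fact is a sharp Minkowski inequality for arbitrary maps from the sphere to $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

Mostow rigidity has two classical proofs by numerical inequalities. The one of Gromov and Thurston compares the volume of a representation with the simplicial volume, and it relies on bounded cohomology. The one of Besson, Courtois and Gallot \cite{BCG95} compares it with the volume entropy, and it relies on a calibration built from the barycenter of a measure.

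The first method extends to the higher rank targets $\psl(n,\C)$. If $M=\Gamma\backslash\bbH^3$ has finite volume, Bucher, Burger and Iozzi \cite{BBI} proved that the \emph{Borel invariant} of a representation $\rho:\Gamma\to\psl(n,\C)$ satisfies
\begin{equation}\label{eq:BBI}
|\beta_n(\rho)|\leq\binom{n+1}{3}\vol(M)\ .
\end{equation}
Equality characterizes the irreducible representation $\pi_n$ of $\psl(2,\C)$ and its complex conjugate. Savini \cite{Sav} defined the invariant for measurable cocycles and proved the same theorem for them.

The second method gives sharp inequalities for targets of rank one and for products of negatively curved symmetric spaces of dimension at least three \cite{BCG95,BCG07}, and it has been adapted to cocycles in \cite{SavNat}. For irreducible targets of higher rank, the barycenter estimates of \cite{CF,LW,SavHigh} do not give sharp constants.

The aim of this paper is to prove the sharp entropy inequality for the Borel class, in every rank. Let $Y$ be a closed connected Riemannian manifold of any dimension and let $\widehat Y\to Y$ be a connected Galois cover with deck group $\Gamma$. Denote by $h(\widehat Y)$ the exponential growth rate of the volume of balls in $\widehat Y$. A measurable cocycle of $\Gamma$ has a Borel invariant $\beta_n(\sigma;\alpha)$ on each class $\alpha\in\mathrm H_3(Y;\R)$ (Section \ref{sec:cocycles}). We write $\mass(\alpha)$ for the infimum of the volumes of the smooth real cycles representing $\alpha$.

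\begin{teor}\label{teor:entropy}
Let $(X,\mu_X)$ be a standard Borel probability $\Gamma$-space. For every measurable cocycle $\sigma:\Gamma\times X\to\psl(n,\C)$ and every $\alpha\in\mathrm H_3(Y;\R)$ we have
$$
|\beta_n(\sigma;\alpha)|\leq\binom{n+1}{3}\left(\frac{h(\widehat Y)}{2}\right)^3\mass(\alpha)\ .
$$
\end{teor}

No integrability or Zariski density is assumed. The constant is optimal for every $n$, as shown by $\pi_n$ on a closed hyperbolic $3$-manifold. When $Y$ is a $3$-manifold and $\widehat Y$ is its universal cover, the inequality can also be deduced from \cite{BBI} and from the computation of the minimal entropy through geometrization \cite{Pie}. That deduction does not cover other cycles or other covers. For instance, for a representation $\rho$ of a closed hyperbolic $3$-manifold group we may take $\widehat Y=\ker\rho\backslash\bbH^3$. This multiplies the bound \eqref{eq:BBI} by a factor depending only on $\ker\rho$, and not on $n$.

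Our second result refines the inequality of \cite{BBI,Sav} for all lattices. Let $\scrF$ be the variety of complete flags of $\C^n$. A boundary map $\phi:\bbP^1(\C)\times X\to\scrF$ has a \emph{Furstenberg entropy} $h(\phi)\in[0,4]$ with respect to Brownian motion (Definition \ref{def:furstenberg}).

\begin{teor}\label{teor:furstenberg}
Let $\Gamma\leq\psl(2,\C)$ be a torsion-free lattice and let $\sigma:\Gamma\times X\to\psl(n,\C)$ be a measurable cocycle with a boundary map $\phi$. Then
$$
|\beta_n(\sigma)|\leq\frac{h(\phi)}{4}\binom{n+1}{3}\vol(\Gamma\backslash\bbH^3)\ .
$$
\end{teor}

Mixtures of $\pi_n$ with the trivial cocycle give equality for every value of $h(\phi)$. The theorem shows that almost maximal cocycles have almost maximal entropy, uniformly in $n$ and in $\Gamma$.

We do not use barycenters. Both theorems follow from one inequality on the sphere. Let $\nu=(\nu^1,\nu^2,\nu^3)$ be an $\R^3$-valued measure on $\bbP^1(\C)$ with $\nu(\bbP^1(\C))=0$, and let $\|\nu\|$ be its total variation for the Euclidean norm. Denote by $\vol$ the signed volume of ideal tetrahedra and set
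$$
\calV(\nu):=\int\vol(\infty,\xi_1,\xi_2,\xi_3)\,d\nu^1(\xi_1)\,d\nu^2(\xi_2)\,d\nu^3(\xi_3)\ .
$$

\begin{teor}\label{teor:calibration}
For every such measure $|\calV(\nu)|\leq\|\nu\|^3/48$. Equality holds for $\nu=\xi\,dA(\xi)$ on the unit sphere of $\R^3$.
\end{teor}

The idea of turning a bounded cocycle into a differential form on a space of measures is due to Besson, Courtois and Gallot \cite{BCG95}, who used it in dimension two. Theorem \ref{teor:calibration} says that the resulting form is a calibration in dimension three too. We know of no earlier determination of its comass. The advantage of this form over the barycentric one is that it inherits the functional equations of the dilogarithm, and these carry it to higher rank.

The theorem has a Euclidean reading. For $u:S^2\to\R^3$, let $V(u)=\frac13\int\det(u,\partial_1u,\partial_2u)$ be the signed enclosed volume.

\begin{cor}\label{cor:minkowski}
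Every smooth map $u:S^2\to\R^3$ satisfies
$$
|V(u)|\leq\frac{4\pi}{3}\left(\frac1{8\pi}\int_{S^2}|\Delta u|\,dA\right)^3\ .
$$
\end{cor}

For a conformal embedding the integral is the total absolute mean curvature, and the inequality is known \cite{AFM}; see \cite{LL} for the stronger version with the area. Here $u$ need not be conformal, injective or immersed, and this generality is essential for our application.

The proof of Theorem \ref{teor:calibration} has two steps. First we move the atoms of a finitely supported measure until its logarithmic potential is \emph{centered}. This step is inspired by the theorem of Guilloux and March\'e \cite{GM} that the volume function of an exact plane curve has its extrema on the unit torus; we need a version in higher dimension. Then we observe that the first variation of $\calV$ at a centered measure satisfies the Lelieuvre equations of affine differential geometry. At an almost extremal measure this yields a Schwarz lemma, which reduces the problem to the isoperimetric inequality.

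Two questions are not settled here. We do not classify the cases of equality. Moreover, our theorems give sharp bounds for the complex groups of types $A$, $B$, $C$ and $G_2$, whose principal $\mathrm{SL}(2,\C)$ acts irreducibly on the defining representation. For the other types they do not, and they do not determine the Gromov norm of the degree three class (see \cite{DlC}).

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects definitions and the results that we quote. Theorem \ref{teor:calibration} and its corollary are proved in Section \ref{sec:calibration}. In Section \ref{sec:form} we represent the Borel class by a closed form on a space of measures. Section \ref{sec:entropy} contains the proofs of the two entropy bounds.

\section{Preliminary definitions}\label{sec:prelim}

\subsection{The volume cocycle}
The function $\vol:\bbP^1(\C)^4\to\R$ is a bounded, alternating, $\psl(2,\C)$-invariant Borel cocycle. It is continuous at every tuple having at least three distinct entries. In terms of the Bloch--Wigner dilogarithm $D$ we have
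$$
\vol(\infty,z_a,z_b,z_c)=D\left(\frac{z_c-z_a}{z_b-z_a}\right),\qquad dD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z\ .
$$
Writing $\log(z_a-z_b)=\ell_{ab}+i\theta_{ab}$, we obtain for distinct points
\begin{equation}\label{eq:dvol}
d\vol(\infty,z_a,z_b,z_c)=\sum_{\text{cyclic}}\left(\ell_{ab}\,d\theta_{ac}-\ell_{ac}\,d\theta_{ab}\right)\ .
\end{equation}

Let $\nu$ be an $\R^3$-valued measure of total mass zero. By the cocycle identity, the point $\infty$ in the definition of $\calV(\nu)$ can be replaced by any other point. In particular $\calV$ is $\psl(2,\C)$-invariant. Since $\vol$ is alternating, the first variation of the cubic form $\calV$ at $\nu$ is $\nu'\mapsto\int\Psi_\nu\cdot d\nu'$, where
$$
\Psi_\nu(z):=\frac12\iint\vol(\infty,z,\xi,\eta)\,d\nu(\xi)\times d\nu(\eta)\ .
$$
Hence $\int\Psi_\nu\cdot d\nu=3\calV(\nu)$.

We shall also use the isoperimetric inequality in the following form \cite{Wen}: every Lipschitz map $u:S^2\to\R^3$ satisfies
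\begin{equation}\label{eq:isop}
36\pi V(u)^2\leq\left(\frac12\int|\nabla u|^2\right)^3\ .
\end{equation}

\subsection{The Borel class}
From now on $G=\psl(n,\C)$. The \emph{bounded Borel class} $\beta_b(n)\in\mathrm H^3_{cb}(G;\R)$ is defined in \cite{BBI} by a bounded cocycle $B_n:\scrF^4\to\R$, with $B_2=\vol$.

\begin{teor}[{\cite[Theorem 2]{BBI}}]\label{teor:BBI}
The space $\mathrm H^3_{cb}(G;\R)$ is one-dimensional and generated by $\beta_b(n)$. Moreover $\pi_n^*\beta_b(n)=\binom{n+1}{3}\beta_b(2)$.
\end{teor}

\subsection{Measurable cocycles}\label{sec:cocycles}
Let a countable group $\Gamma$ act on a standard Borel probability space $(X,\mu_X)$ preserving the measure. The action need not be free. A \emph{measurable cocycle} is a measurable map $\sigma:\Gamma\times X\to G$ with $\sigma(\gamma\delta,x)=\sigma(\gamma,\delta x)\sigma(\delta,x)$. Representations are the cocycles which do not depend on $x$. We put $g_{\gamma,x}:=\sigma(\gamma^{-1},x)^{-1}$, so that
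\begin{equation}\label{eq:equiv}
g_{\delta\gamma,\delta x}=\sigma(\delta,x)\,g_{\gamma,x}\ .
\end{equation}
Following \cite{Sav}, the pullback of an invariant continuous bounded cocycle $c:G^4\to\R$ is
$$
\sigma^*c(\gamma_0,\ldots,\gamma_3):=\int_Xc(g_{\gamma_0,x},\ldots,g_{\gamma_3,x})\,d\mu_X(x)\ .
$$
This defines a class $\sigma^*\beta_b(n)\in\mathrm H^3_b(\Gamma;\R)$.

\begin{deft}
Let $\widehat Y\to Y$ be a Galois cover with group $\Gamma$ and let $\alpha\in\mathrm H_3(Y;\R)$. The \emph{Borel invariant} $\beta_n(\sigma;\alpha)$ is the evaluation of $\sigma^*\beta_b(n)$ on the image of $\alpha$ in $\mathrm H_3(\Gamma;\R)$.
\end{deft}

Suppose that $\Gamma$ is a torsion-free lattice of $H=\psl(2,\C)$ and let $M=\Gamma\backslash\bbH^3$. The invariant $\beta_n(\sigma)$ of \cite{Sav} is $\beta_n(\sigma;[M])$ if $M$ is closed. If $M$ has cusps, it is defined with the relative fundamental class. A \emph{boundary map} is a measurable map $\phi:\bbP^1(\C)\times X\to\scrF$ such that $\phi(\gamma\xi,\gamma x)=\sigma(\gamma,x)\phi(\xi,x)$ almost everywhere. If $\phi$ is a boundary map, then by \cite[Proposition 1.2]{Sav}
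\begin{equation}\label{eq:formula}
\frac{\beta_n(\sigma)}{\vol(M)}\vol(\xi_0,\ldots,\xi_3)=\int_{\Gamma\backslash H}\int_XB_n\big(\phi(g\xi_0,x),\ldots,\phi(g\xi_3,x)\big)\,d\mu_X(x)\,dg
\end{equation}
for almost all $\xi_0,\ldots,\xi_3$, where $dg$ is the invariant probability measure.

\section{The volume of a vector measure}\label{sec:calibration}

In this section we prove Theorem \ref{teor:calibration}. A \emph{configuration} is a measure $\nu=\sum_{a=1}^N\nu_a\delta_{z_a}$ with $N\geq4$ distinct atoms and non-zero vectors $\nu_a\in\R^3$ of sum zero. We always normalize $z_1=0$, $z_2=1$ and $z_N=\infty$. Sums over the indices $b,c$ run over $\{1,\ldots,N-1\}$.

\begin{deft}
A configuration is \emph{centered} if there exists $\varkappa\in\R\nu_N$ such that
$$
\varkappa+\sum_{b\neq a}\ell_{ab}\,\nu_b\in\R\nu_a\qquad\text{for all }a<N\ .
$$
Its vectors are \emph{generic} if $\nu_A:=\sum_{a\in A}\nu_a$ and $\nu_B$ are linearly independent for all disjoint non-empty subsets $A,B\subset\{1,\ldots,N-1\}$.
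\end{deft}

\subsection{Centering a configuration}
The following lemma replaces the equality between a Lagrangian subspace and its orthogonal at a singular point.

\begin{lem}\label{lem:cone}
Let $(E_\C,\omega)$ be a complex symplectic vector space of dimension $2N$. Let $F:(\C^N,0)\to(E_\C,0)$ be a holomorphic germ with an isolated zero and with $F^*\omega=0$. Denote by $C$ the set of leading coefficients of the series $F\circ\gamma$, where $\gamma$ is a non-constant holomorphic arc through $0$. If $w\neq0$ and $\omega(w,\cdot)$ vanishes on $C$, then $w\in C$.
\end{lem}

\begin{proof}
Let $Z$ be the closure of the graph of $[F]:\C^N\setminus\{0\}\to\bbP(E_\C)$, and let $Z_0\subset\bbP(E_\C)$ be its fiber over $0$. Locally $Z_0$ is cut out in $Z$ by one coordinate of $F$, so it is a projective variety of pure dimension $N-1$. Each of its points is the center of an arc in $Z$ not contained in $Z_0$. Thus the cone $C_0$ over an irreducible component of $Z_0$ has dimension $N$ and is contained in $C\cup\{0\}$.

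Take a general point of a divisor of the normalization of $Z$ lying over this component. Near that point there are coordinates $(t,s_1,\ldots,s_{N-1})$ in which $F=t^ka(t,s)$, where $a\neq0$ and $s\mapsto[a(0,s)]$ is an immersion. The leading terms of the equations $\omega(\partial_tF,\partial_{s_j}F)=\omega(\partial_{s_j}F,\partial_{s_l}F)=0$ show that the vectors $a(0,s)$ and $\partial_{s_j}a(0,s)$ span a Lagrangian subspace. For general $s$ this is the tangent space of $C_0$. It is orthogonal to $w$, hence it contains $w$. The constant vector field $w$ is therefore tangent to $C_0$ on an open set of smooth points. Since $C_0$ is irreducible, $C_0+\C w=C_0$, and so $w\in C_0$.
\end{proof}

\begin{prop}\label{prop:centering}
Let $\nu$ be a configuration whose vectors are generic and integral. There is a centered configuration $\nu'$ with the same vectors such that $\calV(\nu')\geq\calV(\nu)$.
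\end{prop}

\begin{proof}
Fix the vectors. Let $U$ be the set of pairs consisting of a normalized $N$-tuple of distinct points and of an element $\varkappa\in(\C/2\pi i\Z)^3$. Through $e^\varkappa$, it is a smooth affine variety of dimension $N$. We regard $\calV$ as a bounded function on $U$. Consider the real symplectic vector space
$$
E=\bigoplus_{a=1}^N\R^3/\R\nu_a\ ,\qquad\omega(v,v')=\sum_{a=1}^N\det(\nu_a,v_a,v'_a)\ ,
$$
and extend $\omega$ bilinearly to $E_\C$. Define locally a holomorphic map $P=p+iq:U\to E_\C$ by
$$
P_N=\varkappa\ ,\qquad P_a=\varkappa+\sum_{b\neq a}\log(z_a-z_b)\,\nu_b\quad(a<N)\ .
$$
Both $p$ and $dq$ are globally defined, and the zeros of $p$ give centered configurations.

Since $\calV=\frac16\sum\det(\nu_a,\nu_b,\nu_c)\vol(\infty,z_a,z_b,z_c)$, Equation \eqref{eq:dvol} gives
\begin{equation}\label{eq:exact}
d\calV=\sum_{a,b,c}\det(\nu_a,\nu_b,\nu_c)\,\ell_{ab}\,d\theta_{ac}=\omega(p,dq)\ .
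\end{equation}
In the last expression the terms containing $\varkappa$ cancel, because $\sum_{a=1}^N\nu_a=0$ and because $\ell_{ab}$ and $d\theta_{ab}$ are symmetric in $a,b$. Differentiating, we see that the holomorphic form $P^*\omega$ has zero imaginary part. Hence $P^*\omega=0$.

\smallskip
\emph{The map $p$ is proper.} Suppose that $p$ is bounded along a sequence leaving every compact set. Divide $\re\varkappa$ and the numbers $\ell_{ab}$ by the maximum of their norms and pass to a subsequence. We obtain limits $\varkappa_0$ and $\lambda_{ab}$, not all zero, with
$$
\lambda_{12}=0\ ,\qquad\lambda_{ac}\leq\max(\lambda_{ab},\lambda_{bc})\ ,\qquad\varkappa_0+\sum_{b\neq a}\lambda_{ab}\nu_b\in\R\nu_a\ .
$$
Put $\lambda_{aa}=-\infty$. For $a<N$ and $t\in\R$ set
$$
A(a,t)=\{b:\lambda_{ab}\leq t\}\ ,\qquad k_a(t)=\varkappa_0+\sum_b\max(\lambda_{ab},t)\,\nu_b\ .
$$
For fixed $t$ the sets $A(a,t)$ form a partition, whose blocks merge as $t$ increases. The point $k_a(t)$ is the same for all $a$ in a block, and its right derivative is $\nu_{A(a,t)}$. For $t\ll0$ it lies on the line $\R\nu_{A(a,t)}$. By induction on the merging times, this remains true for all $t$, and $k_a(t)=0$ whenever the block of $a$ takes part in a merger. Indeed, at such a time $k_a(t)$ lies on two distinct lines, by genericity. After a merger $k_a$ leaves the origin at constant non-zero velocity, so the new block never merges again. Therefore all blocks merge at once, at the time $\lambda_{12}=0$. Thus all $\lambda_{ab}$ with $a\neq b$ vanish and $\varkappa_0=k_1(0)=0$, a contradiction.

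Since the vectors are integral, $\exp P$ is a morphism from $U$ to an algebraic torus. Its fibers are affine and, by properness of $p$, compact. So they are finite, and every point is isolated in its fiber of $P$.

\smallskip
\emph{The maximum is centered.} Choose a Euclidean norm on $E$ and define $L:E\to E$ by $\omega(Lv,\cdot)=\langle v,\cdot\rangle$. For $0<\eps<1/\|L\|$ the function
$$
f_\eps=\calV-\frac\eps2|p|^2
$$
attains its maximum at some point $o\in U$. We claim that $p_0:=p(o)$ vanishes.

By \eqref{eq:exact} we have $df_\eps=\im\omega(p-i\eps Lp,dP)$. Put $w=p_0-i\eps Lp_0$ and $F=P-P(o)$. Along an arc through $o$ with $F=at^k+O(t^{k+1})$ we get
$$
f_\eps-f_\eps(o)=\im\big(\omega(w,a)\,t^k\big)+O(|t|^{k+1})\ .
$$
Maximality forces $\omega(w,a)=0$. If $p_0\neq0$, Lemma \ref{lem:cone} provides an arc whose leading coefficient is $w$.

Let $S$ be a local primitive of the closed holomorphic form $\omega(P,dP)$. By \eqref{eq:exact}, up to a constant, $\calV=\frac12\im S+\frac12\omega(p,q)$. Hence $f_\eps$ is the sum of a pluriharmonic function and of $Q(F)$, where $Q$ is the Hermitian form
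$$
Q(v+iv')=\frac12\omega(v,v')-\frac\eps4\left(|v|^2+|v'|^2\right)\ .
$$
Along our arc, the mean of $f_\eps-f_\eps(o)$ on the circle $|t|=\tau$ is $Q(w)\tau^{2k}+O(\tau^{2k+1})$. But
$$
Q(w)=\frac\eps4\left(|p_0|^2-\eps^2|Lp_0|^2\right)>0\ ,
$$
which contradicts maximality. The claim follows.

We have shown that the maximum of $\calV$ on the compact set $\{p=0\}$ is at least $\calV-\frac\eps2|p|^2$ at every point of $U$. Letting $\eps\to0$ concludes the proof.
\end{proof}

\subsection{A Schwarz lemma}
For a configuration $\nu$ the map $\Psi_\nu$ is continuous on the sphere. If its image lies in a ball of radius $\varrho$, then $3\calV(\nu)\leq\varrho\|\nu\|$. We now study the case of near equality.

\begin{prop}\label{prop:schwarz}
Let $\nu$ be a centered configuration and let $0<\eps<1/100$. Suppose that the image of $\Psi_\nu$ lies in a ball of radius $\varrho>0$ and that $3\calV(\nu)\geq(1-\eps)\varrho\|\nu\|$. Then
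$$
\calV(\nu)\leq\frac{\|\nu\|^3}{48\,(1-7\sqrt\eps)^4}\ .
$$
\end{prop}

\begin{proof}
Rescaling $\nu$, we may assume that $\varrho=4\pi^2$. Let $m=\|\nu\|$ and let $o$ be the center of the ball. With $\varkappa$ as in the definition of a centered configuration, set
$$
u(z)=-\frac1{2\pi}\Big(\varkappa+\sum_b\log|z-z_b|\,\nu_b\Big)\ ,\qquad\Phi=\frac{\Psi_\nu-o}{4\pi^2}\ .
$$
Then $u$ is harmonic away from the atoms, $|\Phi|\leq1$, and
\begin{equation}\label{eq:contact}
(1-\eps)m\leq\sum_{a=1}^N\nu_a\cdot\Phi(z_a)=\frac{3\calV(\nu)}{4\pi^2}\leq m\ .
\end{equation}
It is enough to prove that $m\geq8\pi(1-7\sqrt\eps)^2$.

Write $\log(z-z_b)=\ell_{zb}+i\theta_{zb}$. By \eqref{eq:dvol},
$$
d\Psi_\nu=\sum_{b\neq c}(\ell_{zb}-\ell_{bc})\,\nu_b\times\nu_c\;d\theta_{zc}\ .
$$
Since $\nu$ is centered, $\sum_{b\neq c}\ell_{bc}\,\nu_b\times\nu_c=-\varkappa\times\nu_c$ for each $c$. As $d\theta_{zc}=*d\ell_{zc}$, we obtain the Lelieuvre equations $d\Phi=u\times*du$. In a conformal coordinate they read
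\begin{equation}\label{eq:lelieuvre}
\partial_1\Phi=\partial_2u\times u\ ,\qquad\partial_2\Phi=u\times\partial_1u\ .
\end{equation}

Where $u\neq0$, write $u=r\bn$ with $r=|u|$, and put
$$
e=|\nabla\bn|^2\ ,\qquad J=\det(\bn,\partial_1\bn,\partial_2\bn)\ ,
$$
so that $2|J|\leq e$. Harmonicity of $u$ gives $\Delta r=re$. All the integrals below are conformally invariant. Being centered means that near $z_a$, in a suitable holomorphic coordinate $\zeta$,
$$
u=\frac{\nu_a}{2\pi}\log\frac1{|\zeta|}+u_a(\zeta)\ ,\qquad u_a\text{ harmonic},\quad u_a(0)=0\ .
$$
Hence $\nabla\bn$ is bounded near $z_a$ and $|\nabla\Phi|=O(\log(1/|\zeta|))$. Moreover, the fluxes of $\nabla u$ and $\nabla r$ into a small disc around $z_a$ tend to $\nu_a$ and $|\nu_a|$.

The truncation $\widetilde u=u/\max(1,r)$ is thus a Lipschitz map on the sphere, with $\widetilde u(z_a)=\nu_a/|\nu_a|$. Applying Green's formula to the pairs $(u,\widetilde u)$ and $(u,\Phi)$, and using \eqref{eq:lelieuvre} and \eqref{eq:contact}, we get
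\begin{align}
\int_{r<1}|\nabla u|^2+\int_{r>1}re&=m\ ,\label{eq:energy}\\
2\int r^3J=\int\nabla u\cdot\nabla\Phi&\geq(1-\eps)m\ .\label{eq:volume}
\end{align}

The main point is to show that the region $\{r>1\}$ contributes little. By \eqref{eq:lelieuvre},
$$
|\nabla\Phi|^2=r^4e\ ,\qquad\dive(r^{-2}\nabla\Phi)=-2\,\partial_1\bn\times\partial_2\bn\ .
$$
Therefore the non-negative function $s=1-|\Phi|^2$ satisfies
$$
-\dive(r^{-2}\nabla s)=2r^2e-4J\,\bn\cdot\Phi\geq2(r^2-1)e\ .
$$
Let $\chi$ be a smooth non-decreasing function which vanishes on $[0,1]$ and equals $1$ near infinity. Put $\Theta(r)=\int_1^rt^2\chi(t)\,dt$ and
$$
W=\chi(r)\,s\,\nabla r-\Theta(r)\,r^{-2}\nabla s\ .
$$
The two terms in $\nabla r\cdot\nabla s$ cancel in the divergence of $W$, so
$$
\dive W=\chi'(r)\,s\,|\nabla r|^2+\chi(r)\,s\,re-\Theta(r)\dive(r^{-2}\nabla s)\geq2\Theta(r)(r^2-1)e\ .
$$
The total flux of $W$ into the atoms is
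$$
\sum_as(z_a)|\nu_a|\leq2\sum_a\big(|\nu_a|-\nu_a\cdot\Phi(z_a)\big)\leq2\eps m\ .
$$
Letting $\chi$ increase to the characteristic function of $(1,\infty)$, we find
\begin{equation}\label{eq:tail}
\int_{r>1}(r^3-1)(r^2-1)\,e\leq3\eps m\ .
\end{equation}

Put $\delta=\sqrt\eps$. Use \eqref{eq:energy} on $\{1<r\leq1+\delta\}$ and \eqref{eq:tail} on $\{r>1+\delta\}$. This gives
$$
\int_{r>1}(r^3-1)\,e\leq4\delta m+\frac{3\eps m}{2\delta}\leq6\delta m\ .
$$
Together with \eqref{eq:volume}, it implies
$$
6V(\widetilde u)=2\int\min(1,r)^3J\geq(1-7\delta)m\ .
$$
On the other hand $\int|\nabla\widetilde u|^2\leq m$ by \eqref{eq:energy}. The isoperimetric inequality \eqref{eq:isop} now yields $\pi(1-7\delta)^2m^2\leq m^3/8$, as required.
\end{proof}

\subsection{The sharp inequality}

\begin{proof}[Proof of the inequality in Theorem \ref{teor:calibration}]
Let $R$ be the supremum of $\calV(\nu)/\|\nu\|^3$ over all non-zero vector measures of total mass zero. It is positive and finite. Since $\calV$ is odd, we must show that $R\leq1/48$.

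We first check that configurations give the same supremum. If $\|\nu\|=1$, write $\nu=v\mu$ with $\mu$ a probability measure and $|v|=1$. Sample independent points $\xi_1,\ldots,\xi_k$ from $\mu$ and put
$$
\nu^{(k)}=\frac1k\sum_jv(\xi_j)(\delta_{\xi_j}-\delta_\infty)\ .
$$
The expectation of $\calV(\nu^{(k)})$ is $(1-\frac1k)(1-\frac2k)\calV(\nu)$. Moreover $\|\nu^{(k)}\|\leq1+|\frac1k\sum_jv(\xi_j)|$, and the cube of this bound has expectation tending to $1$. This proves the assertion.

For fixed atoms, $\calV$ and the total variation are continuous in the vectors. So we may take the vectors rational and generic and, after scaling, apply Proposition \ref{prop:centering}. Thus for every $\delta\in(0,1)$ there is a centered configuration $\nu$ with
$$
\|\nu\|=1\ ,\qquad\calV(\nu)\geq R-\delta^2\ .
$$
Let $\nu'$ have total mass zero and $\|\nu'\|=1$. Expanding the inequality $\calV(\nu+\delta\nu')\leq R(1+\delta)^3$, we get
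$$
\int\Psi_\nu\cdot d\nu'\leq3R+K\delta\ ,
$$
where $K$ is an absolute constant.

Let $o$ and $\varrho$ be the center and the radius of the smallest ball containing the image of $\Psi_\nu$. Then $o$ is a convex combination $\sum_jt_j\Psi_\nu(\xi_j)$ of points on the boundary of this ball. Taking $\nu'=\varrho^{-1}\sum_jt_j(\Psi_\nu(\xi_j)-o)\,\delta_{\xi_j}$, we obtain $\varrho\leq3R+K\delta$. Hence Proposition \ref{prop:schwarz} applies to $\nu$, with $\eps$ tending to $0$ as $\delta\to0$. In the limit we get $R\leq1/48$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minkowski} and of the equality in Theorem \ref{teor:calibration}]
We use the classical integral formula for the dilogarithm (see \cite{Gon05}). By \eqref{eq:dvol}, as currents in the variable $z$,
$$
d*d\vol(\infty,z,z_b,z_c)=-2\,d\ell_{zb}\wedge d\ell_{zc}\ .
$$
Let $u$ be smooth and let $\nu=-\Delta u\,dA$. Up to a constant, $\int\log|z-\xi|\,d\nu(\xi)=-2\pi u(z)$. Hence $\Delta\Psi_\nu=-8\pi^2\,\partial_1u\times\partial_2u$, and
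$$
\calV(\nu)=\frac13\int\Psi_\nu\cdot d\nu=-\frac13\int u\cdot\Delta\Psi_\nu=8\pi^2V(u)\ .
$$
The corollary follows. For the inclusion of the unit sphere we have $\nu=2\xi\,dA$, $\|\nu\|=8\pi$ and $V(u)=4\pi/3$, so equality holds.
\end{proof}

\section{A closed form representing the Borel class}\label{sec:form}

We now pass to higher rank. The construction below is a version with differential forms of Goncharov's cocycles \cite{Gon93,Gon05}.

Consider the Banach space of finite signed measures on $\bbP^{n-1}(\C)$ whose total variation vanishes on every hyperplane. Let $\mathcal A$ be its affine subspace of measures of mass one, and let $\calP\subset\mathcal A$ be the convex set of probability measures. With respect to any product of such measures, almost every tuple of points is in general position.

Let $\eta=(\eta_1,\ldots,\eta_{n-2})$ and $\xi_0,\ldots,\xi_3$ be in general position. Denote by $\vol_\eta(\xi_0,\ldots,\xi_3)$ the volume of the images of the points $\xi_j$ in the projective line $\bbP(\C^n/\langle\eta\rangle)$.

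\begin{deft}
For $\mu\in\mathcal A$ and tangent vectors $\nu^1,\nu^2,\nu^3$, which are measures of mass zero, we set
$$
\Omega_\mu(\nu^1,\nu^2,\nu^3):=6\binom{n+1}{3}\int\vol_\eta(\xi_0,\ldots,\xi_3)\,d\mu^{\otimes(n-2)}(\eta)\,d\mu(\xi_0)\prod_{j=1}^3d\nu^j(\xi_j)\ .
$$
\end{deft}

This is a $G$-invariant $3$-form on $\mathcal A$, whose coefficients are bounded polynomials in $\mu$.

\begin{lem}\label{lem:closed}
The form $\Omega$ is closed. For $\mu\in\calP$ and $\nu=(\nu^1,\nu^2,\nu^3)$ we have
\begin{equation}\label{eq:comass}
|\Omega_\mu(\nu^1,\nu^2,\nu^3)|\leq\binom{n+1}{3}\left(\frac{\|\nu\|}{2}\right)^3\ .
\end{equation}
\end{lem}

\begin{proof}
For fixed $\eta$ and $\xi_0$, the inner integral is the value of $\calV$ on the image of $\nu$ in $\bbP(\C^n/\langle\eta\rangle)$. Pushing forward does not increase the total variation, so \eqref{eq:comass} follows from Theorem \ref{teor:calibration}.

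By the cocycle identity, the integral of $\vol_\eta$ against four measures of mass zero vanishes. Thus differentiating the factor $d\mu(\xi_0)$ gives no contribution to $d\Omega$, which settles the case $n=2$. For $n\geq3$, up to a constant factor, $d\Omega_\mu(\nu^1,\ldots,\nu^4)$ equals
$$
\int\sum_{j=1}^4(-1)^{j-1}\vol_{(\eta',\xi_j)}(\xi_0,\ldots,\widehat{\xi_j},\ldots,\xi_4)\,d\mu^{\otimes(n-3)}(\eta')\,d\mu(\xi_0)\prod_{j=1}^4d\nu^j(\xi_j)\ .
$$
The images of $\xi_0,\ldots,\xi_4$ in the plane $\bbP(\C^n/\langle\eta'\rangle)$ lie on a smooth conic. Projection from a point of the conic is an isomorphism onto a line. So the cocycle identity on the conic shows that the sum in the integrand equals $\vol_{(\eta',\xi_0)}(\xi_1,\ldots,\xi_4)$. Its integral against $\nu^1,\ldots,\nu^4$ vanishes, as noted above.
\end{proof}

Let $\mu_*\in\calP$ be the image of the round probability measure under the $\pi_n$-equivariant Veronese embedding $\bbP^1(\C)\to\bbP^{n-1}(\C)$. Write $[\mu_0,\ldots,\mu_3]$ for the affine simplex with the given vertices, and define
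$$
c_n(g_0,\ldots,g_3):=\int_{[g_0\mu_*,\ldots,g_3\mu_*]}\Omega\ .
$$

\begin{lem}\label{lem:class}
The function $c_n$ is a continuous bounded $G$-invariant cocycle representing $\beta_b(n)$.
\end{lem}

\begin{proof}
Invariance and boundedness are clear, and Stokes' theorem shows that $c_n$ is a cocycle. It is a finite linear combination of integrals of $\vol_\eta$ against products of the measures $g_j\mu_*$. Since the integrand is continuous at tuples in general position, $c_n$ is continuous by dominated convergence.

For $n=2$ the form $\Omega$ has constant coefficients. As $\vol$ is alternating, we find
$$
c_2(g_0,\ldots,g_3)=\int\vol(g_0\xi_0,\ldots,g_3\xi_3)\,d\mu_*^{\otimes4}\ ,
$$
which is the standard representative of $\beta_b(2)$. Projecting the Veronese curve from $n-2$ distinct points of it gives an isomorphism onto a line. Hence $\pi_n^*c_n=\binom{n+1}{3}c_2$, and Theorem \ref{teor:BBI} identifies the class of $c_n$.
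\end{proof}

\section{Entropy bounds for the Borel invariant}\label{sec:entropy}

Let $\widehat Y\to Y$ be a Galois cover of a closed Riemannian manifold, with group $\Gamma$, and let $\sigma:\Gamma\times X\to G$ be a measurable cocycle. Both main theorems will be special cases of a single estimate.

\begin{deft}
A family $(\mu_{y,x})_{y\in\widehat Y,\,x\in X}$ of probability measures on a $G$-space is \emph{admissible} if it is measurable in $x$ and satisfies the following conditions.
\begin{enumerate}
\item We have $\mu_{\gamma y,\gamma x}=\sigma(\gamma,x)\mu_{y,x}$ for all $\gamma\in\Gamma$.
\item Each map $y\mapsto\mu_{y,x}$ is of class $C^1$ for the total variation norm, with derivative bounded independently of $x$ and $y$.
\end{enumerate}
The derivative $d\mu_{y,x}$ is a $T^*_y\widehat Y$-valued measure, and we denote its total variation by $\|d\mu_{y,x}\|$.
\end{deft}

\begin{prop}\label{prop:general}
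Let $(\mu_{y,x})$ be an admissible family of measures on $\scrF$. Consider the function on $Y$ given by
$$
I(y):=\int_X\left(\frac{\|d\mu_{y,x}\|}{2}\right)^3d\mu_X(x)\ .
$$
If $\sum_ja_j\tau_j$ is a smooth cycle representing $\alpha\in\mathrm H_3(Y;\R)$, then
$$
|\beta_n(\sigma;\alpha)|\leq\binom{n+1}{3}\sum_j|a_j|\int_{\tau_j}I\,d\mathrm{vol}\ .
$$
\end{prop}

\begin{proof}
Suppose first that we have an admissible family $f_x(y)$ with values in $\calP$. We claim that
\begin{equation}\label{eq:derham}
\beta_n(\sigma;\alpha)=\sum_ja_j\int_X\int_{\widehat\tau_j}f_x^*\Omega\;d\mu_X(x)\ ,
\end{equation}
where $\widehat\tau_j$ is any lift of $\tau_j$.

Choose a $\Gamma$-equivariant map $\widehat Y\to\Gamma$. For a smooth simplex $\tau$ of $\widehat Y$, let $\gamma_0,\gamma_1,\ldots$ be the images of its vertices. Let $A_x(\tau)$ be the affine simplex of $\calP$ with vertices $g_{\gamma_i,x}\mu_*$. By Lemma \ref{lem:class}, $\beta_n(\sigma;\alpha)$ is the evaluation on $\alpha$ of the invariant cocycle $\tau\mapsto\int_X\int_{A_x(\tau)}\Omega$.

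The linear homotopy from $A_x(\tau)$ to $f_x\circ\tau$ is compatible with faces, and it is equivariant by \eqref{eq:equiv}. For a $2$-simplex $\tau$, integrate $\Omega$ on this homotopy and then on $X$. The integrand is bounded and $\mu_X$ is invariant, so we get an invariant $2$-cochain. By Stokes' theorem its coboundary is, up to sign, the difference between the above cocycle and $\tau\mapsto\int_X\int_\tau f_x^*\Omega$. This proves \eqref{eq:derham}.

Next we use amenability to turn measures on flags into elements of $\calP$. Write $\scrF=G/B$ and choose a Borel section $s:\scrF\to G$. Since $B$ is solvable, there are probability measures $\beta_k$ on $B$ with $\|b\beta_k-\beta_k\|\to0$ for every $b\in B$. Put
$$
\lambda_k(F)=\int_Bs(F)\,b\,\mu_*\;d\beta_k(b)\in\calP\ .
$$
As $g\,s(g^{-1}F)\in s(F)B$, we have $\|g\lambda_k(g^{-1}F)-\lambda_k(F)\|\to0$ for all $g$ and $F$. For a measure $\mu$ on $\scrF$ define
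$$
\Lambda^k_{\gamma,x}(\mu)=\int_\scrF g_{\gamma,x}\,\lambda_k(g_{\gamma,x}^{-1}F)\,d\mu(F)\ .
$$
These linear maps do not increase the total variation of scalar or vector measures. By dominated convergence, $\|\Lambda^k_{\gamma,x}(\mu)-\Lambda^k_{1,x}(\mu)\|\to0$ for fixed $\gamma$, $x$ and $\mu$.

Let $(\chi_\gamma)_{\gamma\in\Gamma}$ be a smooth, locally finite, equivariant partition of unity on $\widehat Y$, and set
$$
f^k_x(y)=\sum_\gamma\chi_\gamma(y)\,\Lambda^k_{\gamma,x}(\mu_{y,x})\ .
$$
This is an admissible family with values in $\calP$. Since $\sum_\gamma d\chi_\gamma=0$,
$$
\|df^k_x(y)\|\leq\|d\mu_{y,x}\|+\sum_\gamma|d\chi_\gamma(y)|\;\big\|\Lambda^k_{\gamma,x}(\mu_{y,x})-\Lambda^k_{1,x}(\mu_{y,x})\big\|\ .
$$
The last sum is uniformly bounded and tends to zero pointwise. By \eqref{eq:comass}, the value of $(f_x^k)^*\Omega$ on an orthonormal triple is at most $\binom{n+1}{3}(\|df^k_x(y)\|/2)^3$ in absolute value. We insert this bound in \eqref{eq:derham} and let $k\to\infty$.
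\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:entropy}]
Fix $t>h(\widehat Y)$ and $\eps>0$. Choose a smooth function $D$ on $\widehat Y$ with $|dD|\leq1+\eps$, at bounded distance from the distance to a base point. As in \cite{BCG95}, consider the weights
$$
p_\gamma(y)=\frac{e^{-tD(\gamma^{-1}y)}}{\sum_\delta e^{-tD(\delta^{-1}y)}}\ .
$$
The series and its derivative converge locally uniformly, so $y\mapsto(p_\gamma(y))_\gamma$ is an equivariant $C^1$ map into $\ell^1(\Gamma)$. The covector $d\log p_\gamma$ is $-t\,d(D\circ\gamma^{-1})$ minus its mean for these weights. Therefore
$$
\sum_\gamma|dp_\gamma|\leq\Big(\sum_\gamma p_\gamma\,|d\log p_\gamma|^2\Big)^{1/2}\leq t(1+\eps)\ .
$$
Fix a flag $F_0$. By \eqref{eq:equiv}, the family $\mu_{y,x}=\sum_\gamma p_\gamma(y)\,\delta_{g_{\gamma,x}F_0}$ is admissible, and $\|d\mu_{y,x}\|\leq t(1+\eps)$. We apply Proposition \ref{prop:general}, take the infimum over the cycles, and let $t\to h(\widehat Y)$ and $\eps\to0$.
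\end{proof}

Suppose now that $\Gamma\leq H=\psl(2,\C)$ is a torsion-free lattice, with $M=\Gamma\backslash\bbH^3$, and let $\phi$ be a boundary map for $\sigma$. Denote by $m_y$ the visual probability measure at $y\in\bbH^3$, and put
$$
\mu_{y,x}:=\phi(\cdot,x)_*m_y\ .
$$
We have $dm_y=-2\,db_\xi(y)\,m_y$, where the derivative is taken in $y$ and $b_\xi$ is the Busemann function. Hence $d\mu_{y,x}=\psi_{y,x}\,\mu_{y,x}$, where $\psi_{y,x}:\scrF\to T^*_y\bbH^3$ is the conditional expectation of $-2\,db_\xi(y)$ given $\phi(\xi,x)$. In particular $|\psi_{y,x}|\leq2$.

\begin{deft}\label{def:furstenberg}
The \emph{Furstenberg entropy} of $\phi$ is
$$
h(\phi):=\frac1{\vol(M)}\int_M\int_X\int_\scrF|\psi_{y,x}|^2\,d\mu_{y,x}\,d\mu_X(x)\,dy\ \in[0,4]\ .
$$
\end{deft}

It equals $4$ when the maps $\phi(\cdot,x)$ are injective, and $0$ when they are constant.

\begin{proof}[Proof of Theorem \ref{teor:furstenberg}]
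Assume first that $M$ is closed. The family $(\mu_{y,x})$ is admissible and $\|d\mu_{y,x}\|\leq2$. By the Cauchy--Schwarz inequality,
$$
\left(\frac{\|d\mu_{y,x}\|}{2}\right)^3\leq\left(\frac{\|d\mu_{y,x}\|}{2}\right)^2\leq\frac14\int_\scrF|\psi_{y,x}|^2\,d\mu_{y,x}\ .
$$
The statement follows from Proposition \ref{prop:general}, applied to a smooth triangulation of $M$.

If $M$ has cusps, we reduce to the previous case by induction of cocycles. Choose a torsion-free uniform lattice $\Gamma'\leq H$ and a Borel fundamental domain $\mathcal D\subset H$ for the left action of $\Gamma$, with the normalized Haar measure. For $\gamma'\in\Gamma'$ and $g\in\mathcal D$, write $g'\gamma'=\gamma g$ with $\gamma\in\Gamma$ and $g'\in\mathcal D$. The formulas
$$
\gamma'(g,x)=(g',\gamma x)\ ,\qquad\sigma'(\gamma',(g,x))=\sigma(\gamma,x)\ ,\qquad\phi'(\xi,(g,x))=\phi(g\xi,x)
$$
define a measure-preserving action of $\Gamma'$ on $\mathcal D\times X$, a cocycle, and a boundary map for it.

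The measures associated to $\phi'$ are $\mu_{gy,x}$, so $h(\phi')=h(\phi)$. The right-hand side of \eqref{eq:formula} for $\phi'$ is an average of $H$-translates of the right-hand side for $\phi$, which is $H$-invariant. Hence
$$
\frac{\beta_n(\sigma')}{\vol(\Gamma'\backslash\bbH^3)}=\frac{\beta_n(\sigma)}{\vol(M)}\ ,
$$
and the inequality for $\sigma'$ gives the one for $\sigma$.
\end{proof}

\end{document}
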